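# A short proof that intuitionistic temporal logic is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boudou, Diéguez and Fernández-Duque proved that the intuitionistic temporal logic $\mathsf{ITL^e}$ has the strong finite model property and is therefore decidable. We give a short proof from first principles that also covers *until* and *release*. We attach a countdown clock to each world and keep, for each of finitely many types, a representative with the least clock. This produces the finite model directly from an arbitrary model. In an independent final section we show that a tower-sized bound is unavoidable and that the logic is TOWER-complete.

## 1. The theorem

Formulas are built from propositional variables and $\bot,\top$ using $\wedge,\vee,\to,\bigcirc,\mathsf U,\mathsf R$. As usual, $\neg\alpha=\alpha\to\bot$, $\Diamond\beta=\top\,\mathsf U\,\beta$ and $\Box\beta=\bot\,\mathsf R\,\beta$.

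A *model* $M=(W,\le,S,V)$ consists of a nonempty poset, a monotone function $S\colon W\to W$, and a monotone map $V$ from $W$ to sets of variables. A variable $p$ is true at $w$ iff $p\in V(w)$. The clauses for $\bot,\top,\wedge,\vee$ are classical, and:

- $w\models\alpha\to\beta$ iff every $v\ge w$ that satisfies $\alpha$ satisfies $\beta$;
- $w\models\bigcirc\alpha$ iff $Sw\models\alpha$;
- $w\models\alpha\,\mathsf U\,\beta$ iff for some $j\ge0$ we have $S^jw\models\beta$, and $S^iw\models\alpha$ for all $i<j$;
- $w\not\models\alpha\,\mathsf R\,\beta$ iff for some $j\ge0$ we have $S^jw\not\models\beta$, and $S^iw\not\models\alpha$ for all $i<j$.

Since every $S^i$ is monotone, induction on formulas shows that a formula true at $w$ is true at all $v\ge w$. The logic $\mathsf{ITL^e}$ is the set of formulas true at every world of every model.

For a set $\Sigma$ of formulas, let $\Sigma_M(w)=\{\varphi\in\Sigma: w\models\varphi\}$. Put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

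**Theorem 1.** *Let $\Sigma$ be a set of $s$ formulas closed under subformulas, and let $M$ be any model. There is a model $M'$ with at most $B(s)=\exp_{2s+2}(2s+1)$ worlds such that*
$$\{\Sigma_{M'}(a):a\in M'\}=\{\Sigma_M(w):w\in M\}.$$

**Corollary 2** (the main theorem of [1], and its extension in [2]). *Every satisfiable (respectively, falsifiable) formula is satisfied (respectively, falsified) in a model whose size is bounded by a computable function of its number of subformulas. Satisfiability and validity for $\mathsf{ITL^e}$ are decidable.*

*Proof.* Apply Theorem 1 to the set of subformulas. Expanding $\Diamond$ and $\Box$ adds at most the two subformulas $\top,\bot$. For decidability, inspect all models up to the bound, over the variables of the formula. Truth in a finite model is computable, because only $j<|W|$ need be considered in the clauses for $\mathsf U$ and $\mathsf R$. ∎

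## 2. Earlier work and what is new

Corollary 2 was proved for $\bigcirc,\Diamond,\Box$ by Boudou, Diéguez and Fernández-Duque [1], with a bound that is a tower of exponentials of linear height. Their proof has four stages:

1. Unwind the model into an infinite sequence of trees by repairing defects.
2. Develop normal forms for labelled trees and pointed labelled trees, using quasimodels, immersions and condensations.
3. Show that four operations on such sequences preserve truth.
4. Apply these operations in a three-phase procedure that shortens the sequence, fulfils eventualities one at a time, and closes a loop.

The journal version with Balbiani [2] adds $\mathsf U$ and $\mathsf R$. It also goes through stratified models, condensations and normalised quasimodels. Fernández-Duque, McLean and Zenger [3] prove decidability for an extension with co-implication, again by a combinatorial analysis of quasimodels; see also [4]. We do not treat co-implication. A $\Box$-free logic was shown decidable earlier in [5]. I know of no shorter proof of Corollary 2 than those in these sources.

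**The main contribution is the proof in Section 3.** It uses no outside result, and it needs no stratified model, pointed trees, surgery or loop construction. Of the four stages, only the counting in stage 2 survives, as a single recursive definition. All eventualities are handled together by choosing representatives with least clock.

The ingredients have precedents. Our types are a version of the normalised trees of [1], and are related to the $\Sigma$-bisimulations of [6]. Controlling eventualities through least approximation ranks is familiar from the $\mu$-calculus [7, 8]. Resetting the clock resembles the breakpoint construction of Miyano and Hayashi [9]. The key point here is that the *bounded* version of an eventuality is itself an intuitionistic formula. A deadline of any length therefore costs just one monotone bit in the label.

Section 4 is not needed for Theorem 1. It shows that a small variation recovers the numerical bound of [1]. It also proves the following, which settles the questions about complexity and model size raised in the conclusion of [1]. To my knowledge this is new as well.

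**Theorem 3.** *There are falsifiable formulas of length $O(h)$ all of whose countermodels have more than $\exp_h(1)$ worlds, and likewise for satisfiable formulas and their models. Satisfiability and validity for $\mathsf{ITL^e}$ are TOWER-complete. Both statements hold already with $\bigcirc,\Diamond,\Box$ as the only temporal operators.*

## 3. Proof of Theorem 1

Fix $\Sigma$ and $M=(W,\le,S,V)$. Let $\mathcal E$ be the set of $\mathsf U$- and $\mathsf R$-formulas in $\Sigma$. For $\varepsilon\in\mathcal E$ define formulas $\varepsilon^k$ by
$$
\begin{aligned}
(\alpha\,\mathsf U\,\beta)^0&=\bot, &\qquad (\alpha\,\mathsf U\,\beta)^{k+1}&=\beta\vee\bigl(\alpha\wedge\bigcirc(\alpha\,\mathsf U\,\beta)^k\bigr),\\
(\alpha\,\mathsf R\,\beta)^0&=\top, & (\alpha\,\mathsf R\,\beta)^{k+1}&=\beta\wedge\bigl(\alpha\vee\bigcirc(\alpha\,\mathsf R\,\beta)^k\bigr).
\end{aligned}
$$
The truth condition for $\varepsilon^k$ is that for $\varepsilon$ with $j$ restricted to $j<k$. So at any given world, $\varepsilon$ and $\varepsilon^k$ have the same truth value for all sufficiently large $k$. Also, the two recursions on the right remain valid equivalences when the superscripts are erased.

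### Step 1. Clocks and types

A *point* is a pair $x=(w,k)\in W\times\mathbb N$, and $k$ is its *clock*. Put $(w,k)\le(v,k')$ iff $w\le v$ and $k=k'$. Take a new symbol $\varepsilon^*$ for each $\varepsilon\in\mathcal E$, and define the *label* of a point by
$$\ell(w,k)=\Sigma_M(w)\cup\{\varepsilon^*:\varepsilon\in\mathcal E,\ w\models\varepsilon^k\}.$$
Labels are subsets of a fixed set of $n=s+|\mathcal E|\le 2s$ symbols, and $x\le y$ implies $\ell(x)\subseteq\ell(y)$.

Write $x\lhd y$ if $x\le y$ and $\ell(x)\ne\ell(y)$. By recursion on $n-|\ell(x)|$, define the *type* of $x$:
$$\tau(x)=\bigl(\ell(x),\ \{\tau(y):x\lhd y\}\bigr).$$
The value of the clock is not part of the type.

Let $T_0=0$ and $T_{j+1}=2^{n+T_j}$. By induction on $j$, the points with $n-|\ell(x)|<j$ have at most $T_j$ types. Hence there are at most $T_{n+1}$ types in all.

### Step 2. The worlds of $M'$

A *chain* is a sequence of points $a=(x_0\lhd\dots\lhd x_m)$ with $m\ge0$. All its points have the same clock, denoted $\kappa(a)$. Its label is $\ell(a)=\ell(x_m)$, and its *pattern* is $(\tau(x_0),\dots,\tau(x_m))$. Write $a\sqsubseteq b$ if $a$ is a prefix of $b$. This implies $\ell(a)\subseteq\ell(b)$.

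Select a set $F$ of chains by induction on length:

- For each type, select one chain $(x)$, where $x$ has that type and **the least clock among all points of that type**.
- For each selected chain $(x_0,\dots,x_m)$ and each type in $\{\tau(y):x_m\lhd y\}$, select one chain $(x_0,\dots,x_m,y)$ with $y$ of that type.

The set $F$ is closed under nonempty prefixes, and distinct members have distinct patterns. Labels strictly increase along a chain, so a pattern is determined by its set of entries. Thus $|F|\le 2^{T_{n+1}}$. Induction gives $T_j+n+1\le\exp_j(n+1)$, so $|F|\le B(s)$.

**Lemma 4.** *Every chain $a$ has the same pattern as exactly one chain $[a]\in F$. Moreover,*
$$\ell([a])=\ell(a),\qquad \kappa([a])\le\kappa(a),\qquad a\sqsubseteq b\ \Rightarrow\ [a]\sqsubseteq[b].$$

*Proof.* Uniqueness was just noted. Existence is by induction on length, and is clear for length one. If $[a]$ exists and $(a,y)$ is a chain, then the last points of $a$ and $[a]$ have the same type. So $\tau(y)$ is one of the types by which $[a]$ was extended.

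The pattern determines the label. The clock inequality holds because the first point of $[a]$ has the least clock for its type. Finally, if $a\sqsubseteq b$, the prefix of $[b]$ of the same length as $a$ lies in $F$ and has the pattern of $a$, so it is $[a]$. ∎

### Step 3. The successor function

Since $F$ and $\mathcal E$ are finite, we can fix $K\in\mathbb N$ such that
$$Sw\models\varepsilon\iff Sw\models\varepsilon^K\qquad\text{for all }\varepsilon\in\mathcal E\text{ and all worlds }w\text{ occurring in }F.\tag{1}$$
Define a monotone map on points, which counts the clock down and resets it at zero:
$$\sigma(w,k)=\begin{cases}(Sw,\,k-1)&\text{if }k>0,\\ (Sw,\,K)&\text{if }k=0.\end{cases}$$

Given $a=(x_0,\dots,x_m)\in F$, consider the sequence $\sigma x_0\le\dots\le\sigma x_m$. Delete each term $\sigma x_i$ with $i\ge1$ and $\ell(\sigma x_i)=\ell(\sigma x_{i-1})$. What remains is a chain $a^+$ with label $\ell(\sigma x_m)$. Whether a term is deleted depends only on that term and its predecessor, so $a\sqsubseteq b$ implies $a^+\sqsubseteq b^+$.

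Let $M'=(F,\sqsubseteq,S',V')$, where
$$S'a=[a^+],\qquad V'(a)=\text{the set of variables in }\ell(a).$$
The map $V'$ is monotone, and so is $S'$ by Lemma 4. Hence $M'$ is a model. Lemma 4 also gives, for every $a\in F$ with last point $x$,
$$\ell(S'a)=\ell(\sigma x),\qquad\text{and}\qquad \kappa(S'a)<\kappa(a)\ \text{ if }\kappa(a)>0.\tag{2}$$

### Step 4. Truth

**Lemma 5.** *For all $\varphi\in\Sigma$ and $a\in F$, we have $M',a\models\varphi$ iff $\varphi\in\ell(a)$.*

*Proof.* We use induction on $\varphi$. The cases of variables, $\bot,\top,\wedge,\vee$ are immediate. Let $(w,k)$ be the last point of $a$.

*Next.* By (2), $\bigcirc\alpha\in\ell(a)$ iff $Sw\models\alpha$ iff $\alpha\in\ell(S'a)$. Apply the induction hypothesis.

*Implication.* Suppose that $\alpha\to\beta\in\ell(a)$, that $a\sqsubseteq b\in F$, and that $\alpha\in\ell(b)$. The world in the last point of $b$ satisfies $\alpha\to\beta$ and $\alpha$, so $\beta\in\ell(b)$. By the induction hypothesis, $a\models\alpha\to\beta$.

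Suppose instead that $\alpha\to\beta\notin\ell(a)$. Choose $v\ge w$ satisfying $\alpha$ but not $\beta$, and put $y=(v,k)$. If $\ell(y)=\ell(a)$, let $b=a$. Otherwise $(a,y)$ is a chain, and we let $b=[(a,y)]$, which extends $[a]=a$. In both cases $a\sqsubseteq b$ and $\ell(b)=\ell(y)$. By the induction hypothesis $b$ satisfies $\alpha$ but not $\beta$.

*Until.* Let $\varphi=\varepsilon=\alpha\,\mathsf U\,\beta$. Write $L_i$ and $k_i$ for the label and clock of $(S')^ia$. The last point of this chain is some $(w_i,k_i)$, and by (2),
$$L_i=\ell(w_i,k_i),\qquad L_{i+1}=\ell(\sigma(w_i,k_i)).$$
Evaluating the recursions for $\varepsilon$ and $\varepsilon^{k_i}$ at $w_i$ gives (a) and (b) below, and (1) gives (c).

- **(a)** $\varepsilon\in L_i$ iff either $\beta\in L_i$, or both $\alpha\in L_i$ and $\varepsilon\in L_{i+1}$.
- **(b)** If $\varepsilon^*\in L_i$ and $\beta\notin L_i$, then $k_i>0$ and $\varepsilon^*\in L_{i+1}$.
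- **(c)** If $k_i=0$ and $\varepsilon\in L_{i+1}$, then $\varepsilon^*\in L_{i+1}$.

By the induction hypothesis, we must prove
$$\varepsilon\in L_0\iff\text{for some }j,\ \ \beta\in L_j\text{ and }\alpha\in L_i\text{ for all }i<j.\tag{3}$$
The direction $\Leftarrow$ follows by applying (a) backwards from $j$.

For $\Rightarrow$, let $\varepsilon\in L_0$. By (a), both $\varepsilon$ and $\alpha$ belong to $L_i$ for as long as $\beta$ has not appeared. So it suffices to show that $\beta$ appears in some $L_j$. Suppose it does not. Then $\varepsilon\in L_i$ for all $i$. By (2), the clock $k_i$ is zero for infinitely many $i$. Fix one such $i$. By (c), $\varepsilon^*\in L_{i+1}$. Repeated use of (b) then gives $k_j>0$ for all $j>i$, a contradiction.

*Release.* For $\varepsilon=\alpha\,\mathsf R\,\beta$, the recursions and (1) give (a)–(c) with $\in$ and $\notin$ exchanged throughout. The same argument proves (3) with $\in$ and $\notin$ exchanged. By the induction hypothesis, this says that $\varepsilon\notin\ell(a)$ iff $a\not\models\varepsilon$. ∎

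By Lemma 5, a chain $a\in F$ ending in $(w,k)$ has $\Sigma_{M'}(a)=\Sigma_M(w)$. Conversely, given $w\in W$, let $a$ be the chain with the single point $(w,0)$. Then $\Sigma_{M'}([a])=\Sigma_M(w)$. **This proves Theorem 1.** ∎

## 4. Complements on the size of the bound

### 4.1 Recovering the numerical bound of [1]

Treating all eventualities at once makes our tower up to twice as high as that of [1]. Treating them in rotation removes the difference.

Let $s$ count the members of $\Sigma$ other than $\top,\bot$. These two can be ignored in the counting, because their membership in a label never varies. If $\mathcal E$ is empty, Section 3 already has $n=s$. Otherwise write $\mathcal E=\{\varepsilon_r:r\in\mathbb Z/e\}$ with $e=|\mathcal E|$, and make three changes.

- Points are triples $(w,k,r)$, comparable only when they have the same $k$ and $r$. The type also records $r$.
- There is a single extra symbol $*$, which belongs to $\ell(w,k,r)$ iff $w\models\varepsilon_r^k$.
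- The map $\sigma$ keeps $r$ when $k>0$, and replaces it by $r+1$ when $k=0$.

Representatives preserve $r$. Along any orbit the clock is zero infinitely often, so each index $r$ is entered at some reset. In the proof of (3) for $\varepsilon_r$, choose such a reset. If $\varepsilon_r$ is never fulfilled, then (c) and (b) keep the clock positive and the index equal to $r$ forever, which is the same contradiction. The rest of the proof is unchanged.

Now $n=s+1$, and each index has at most $2^{T_{s+2}}\le T_{s+3}$ patterns. So $|F|\le s\,T_{s+3}$. The bound in [1] is at least $s\,E_{s+3}$, where $E_0=0$ and $E_{j+1}=E_j+2^{s+1+E_j}$. Since $T_j\le E_j$, our bound is no larger.

### 4.2 Proof of Theorem 3

The idea is that a false implication can simulate an existential propositional quantifier. We then use the nested counters of Stockmeyer [10] and of Sistla, Vardi and Wolper [11]. Related lower bounds for existential fragments of quantified temporal logic appear in [12].

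**Simulating quantifiers.** A *specification* is given by the grammar
$$\theta::=\chi\mid\theta\wedge\theta\mid\Box\theta\mid\exists p\,\theta,$$
where $\chi$ is an ordinary formula. Specifications are read classically, over assignments of infinite bit sequences to variables. Here $\Box$ ranges over suffixes and $\exists p$ over bit sequences. We rename variables so that none is quantified twice or is both free and bound.

Translate specifications into formulas as follows, using the first clause whenever it applies:
$$\chi^\sharp=\neg\chi,\qquad(\theta\wedge\eta)^\sharp=\theta^\sharp\vee\eta^\sharp,\qquad(\Box\theta)^\sharp=\Diamond\theta^\sharp,\qquad(\exists p\,\theta)^\sharp=\Box(p\vee\neg p)\to\theta^\sharp.$$
The *trace* of a world $w$ assigns to each variable its sequence of truth values at $w,Sw,S^2w,\dots$. Say that $w$ *decides* $p$ if $w\models\Box(p\vee\neg p)$.

**Lemma 6.**

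1. *If $w$ decides the free variables of $\theta$ and $w\not\models\theta^\sharp$, then the trace of $w$ satisfies $\theta$.*
2. *A closed specification $\theta$ is true iff $\theta^\sharp$ is falsifiable.*

*Proof.* If $w$ decides $p$, then so do $Sw$ and every $v\ge w$, and each such $v$ has the same $p$-sequence as $w$. By induction, an ordinary formula whose variables are decided by $w$ holds at $w$ iff the trace of $w$ satisfies it classically.

(1) Use induction on $\theta$. The base case follows from the last observation, and the cases $\wedge,\Box$ are immediate. If $w\not\models(\exists p\,\theta)^\sharp$, some $v\ge w$ decides $p$ and falsifies $\theta^\sharp$. The trace of $v$ satisfies $\theta$, and agrees with the trace of $w$ on the free variables of $\exists p\,\theta$.

(2) One direction follows from (1). For the other, take as worlds the finite partial assignments $f$ of bit sequences to variables, ordered by extension. Let $S$ delete the first bit of each sequence. Let $p$ be true at $f$ iff $f(p)$ is defined and begins with $1$. This is a model, and $f$ decides each $p\in\operatorname{dom}f$, with sequence $f(p)$.

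We claim that $f$ falsifies $\theta^\sharp$ whenever $\operatorname{dom}f$ contains all free and no bound variables of $\theta$, and $f$ classically satisfies $\theta$. This is another induction on $\theta$. The first three cases are as before. For $\exists p$, extend $f$ by a witness for $p$. Taking $f$ empty finishes the proof. ∎

**Long intervals.** Let $N_0=1$ and $N_{h+1}=N_h2^{N_h}$, so that $N_h\ge\exp_h(1)$. We construct specifications $Y_h(p)$ of length $O(h)$ saying that $p$ holds exactly at times $0,\dots,N_h-1$.

Put $Y_0(p)=p\wedge\bigcirc\Box\neg p$, and abbreviate $J\chi=\Diamond(q\wedge\bigcirc(\neg q\wedge\chi))$. At a time when $Y_h(q)$ holds, $J\chi$ says that $\chi$ holds $N=N_h$ steps later. Let $Y_{h+1}(p)$ be $\exists z\,\exists r\,\exists b\,\exists c$ applied to the conjunction of these three lines:
$$
\begin{aligned}
&Y_0(z)\wedge\Box\,\exists q\,\Bigl(Y_h(q)\wedge\bigl(z\to\Box(q\to(\neg b\wedge(r\leftrightarrow z)))\bigr)\wedge(Jr\leftrightarrow r)\wedge\bigl(Jb\leftrightarrow\neg(b\leftrightarrow c)\bigr)\Bigr),\\
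&c\wedge\Box\bigl(\bigcirc c\leftrightarrow(\bigcirc r\vee(b\wedge c))\bigr),\\
&p\wedge\Box\bigl(\bigcirc p\leftrightarrow(p\wedge\neg(b\wedge c\wedge\bigcirc r))\bigr).
\end{aligned}
$$

The first line says that $z$ marks time $0$, that $r$ marks the multiples of $N$, that $b$ is false on $[0,N)$, and that $b(t+N)=b(t)\oplus c(t)$ for all $t$. The second makes $c$ the carry bit for adding $1$ to each block of $N$ bits of $b$, least significant bit first.

These recursions have exactly one solution, in which block $j$ of $b$ represents $j\bmod 2^N$. Thus $b\wedge c\wedge\bigcirc r$ first holds at time $N2^N-1$. The third line then says that $p$ holds exactly on $[0,N_{h+1})$. The recursive call $Y_h(q)$ occurs once, so the length is $O(h)$.

**Large models.** By Lemma 6(2), the formula $\varphi_h=(\exists p\,Y_h(p))^\sharp$ is falsifiable. Every countermodel has a world $v$ that decides $p$ and falsifies $Y_h(p)^\sharp$. By Lemma 6(1), $S^iv\models p$ iff $i<N_h$. The worlds $v,Sv,\dots,S^{N_h}v$ have different traces, so they are distinct.

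For satisfiability, note that any $\varphi$ is falsifiable iff $\neg\bigcirc\varphi$ is satisfiable. Indeed, $w\models\neg\bigcirc\varphi$ implies $Sw\not\models\varphi$. Conversely, if $v\not\models\varphi$, add a new world that is incomparable with all others and has successor $v$. Hence $\neg\bigcirc\varphi_h$ is satisfiable, but only in models with more than $N_h$ worlds.

**Complexity.** TOWER is the class of problems decidable in time $\exp_{e(|u|)}(1)$ on input $u$, for some elementary function $e$. Completeness is under elementary reductions [13]. Membership follows from Theorem 1 and the algorithm of Corollary 2.

For hardness, take a deterministic one-tape machine with such a time bound, and an input $u$. Choose $h$, elementary in $|u|$, so that $N=N_h$ exceeds both $|u|$ and the space used by at least $3$. Write each configuration as a word of length $N$ that begins with a separator $\mathsf{sep}$ and has the state attached to the scanned cell. Let halting configurations repeat forever. The concatenated run $g_0g_1\dots$ then satisfies $g_{t+N+1}=\delta(g_t,g_{t+1},g_{t+2})$ for a function $\delta$ depending only on the machine.

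Use one variable for each letter. An ordinary formula $\chi$ can say that exactly one letter holds at each time, that the first $m=|u|+2$ letters are those of the initial configuration, and that an accepting state occurs. Consider the existential closure of
$$
\begin{aligned}
\chi\ &\wedge\ \exists q\,\bigl(Y_h(q)\wedge\bigcirc^m\Box(q\to\mathsf{blank})\wedge J\,\mathsf{sep}\bigr)\\
&\wedge\ \Box\,\exists q\,\Bigl(Y_h(q)\wedge\bigwedge_{x,y,z}\bigl((x\wedge\bigcirc y\wedge\bigcirc\bigcirc z)\to J\bigcirc\delta(x,y,z)\bigr)\Bigr),
\end{aligned}
$$
where $x,y,z$ range over letters. The first line fixes $g_0,\dots,g_N$, and the second fixes the rest of the run. So this specification is true iff the machine accepts $u$.

By Lemma 6, falsifiability is TOWER-hard. So is validity, since TOWER is closed under complement, and so is satisfiability, by the reduction $\varphi\mapsto\neg\bigcirc\varphi$. ∎

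## References

[1] J. Boudou, M. Diéguez, D. Fernández-Duque. A decidable intuitionistic temporal logic. *CSL 2017*, LIPIcs 82, 14:1–14:17. arXiv:1704.02847.

[2] P. Balbiani, J. Boudou, M. Diéguez, D. Fernández-Duque. Intuitionistic linear temporal logics. *ACM Trans. Comput. Log.* 21 (2020). arXiv:1912.12893.

[3] D. Fernández-Duque, B. McLean, L. Zenger. A sound and complete axiomatisation for intuitionistic linear temporal logic. *KR 2024*.

[4] L. Zenger. *Intuitionistic Dynamic Logic*. PhD thesis, Ghent University. arXiv:2607.13528.

[5] D. Fernández-Duque. The intuitionistic temporal logic of dynamical systems. *Log. Methods Comput. Sci.* 14(3:3) (2018).

[6] P. Balbiani, M. Diéguez, D. Fernández-Duque. Some constructive variants of S4 with the finite model property. *LICS 2021*. arXiv:2104.15053.

[7] R. S. Streett, E. A. Emerson. An automata theoretic decision procedure for the propositional mu-calculus. *Inform. and Comput.* 81 (1989).

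[8] D. Kozen. A finite model theorem for the propositional $\mu$-calculus. *Studia Logica* 47 (1988).

[9] S. Miyano, T. Hayashi. Alternating finite automata on $\omega$-words. *Theoret. Comput. Sci.* 32 (1984).

[10] L. J. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic*. PhD thesis, MIT, 1974.

[11] A. P. Sistla, M. Y. Vardi, P. Wolper. The complementation problem for Büchi automata with applications to temporal logic. *Theoret. Comput. Sci.* 49 (1987).

[12] L. Bozzelli, B. Maubert, S. Pinchinat. Unifying hyper and epistemic temporal logic. arXiv:1409.2711.

[13] S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8 (2016).
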